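\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pf}{\noindent{\sf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large\bf The Determinants of the Blocks\\
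of a Hypergeometric Period Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Legendre's duplication formula writes the gamma function as a product of two
Euler integrals, $\Gamma(\al+1)=P_+P_-$, where
$$
P_+=\sqrt{\frac2\pi}\int_0^\infty t^{\al}e^{-t^2/2}dt
=2^{\al/2}\,\frac{\Gamma(\frac{\al+1}2)}{\Gamma(\frac12)},\qquad
P_-=\al\int_0^\infty t^{\al-1}e^{-t^2/2}dt
=2^{\al/2}\,\Gamma(\tfrac\al2+1).
$$
Up to a constant, $P_+P_-$ is the determinant of the matrix of integrals of two
forms over the two half-lines. The factors are the even and the odd block of
that matrix.

For a real arrangement of hyperplanes and a linear function in the exponent,
the determinant of the whole period matrix is known from the work of Varchenko
[V1], Douai and Terao [DT], and Markov, Tarasov and Varchenko [MTV]. The last
paper points out that a symmetry group breaks the matrix into blocks, and it
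evaluates the invariant block for arrangements of Selberg type, cf.\ [V2].
The blocks contain gamma factors which are not visible in the whole determinant.

{\bf Example.} Take the lines $t_1=0$, $t_2=0$, $t_1=t_2$ in a plane. Let
$\Delta=\{0<t_1<t_2\}$ and
$\Phi=e^{-t_1-t_2}(t_1t_2)^{\al-1}(t_2-t_1)^{2\gamma}dt_1dt_2$.
The symmetric and the skew-symmetric blocks are
\begin{align*}
2\al(\al+\gamma)\int_\Delta\Phi
&=\Gamma(\al+1)\,\Gamma(\al+\gamma+1)\,\Gamma(2\gamma+1)/\Gamma(\gamma+1),\\
2\al\gamma\int_\Delta\frac{t_1+t_2}{t_2-t_1}\,\Phi
&=4^\gamma\,\Gamma(\al+1)\,\Gamma(\al+\gamma+\tfrac12)\,
\Gamma(\gamma+1)/\Gamma(\tfrac12).
\end{align*}
The main theorem of [MTV] gives their product,
$4^{-\al}\Gamma(\al+1)^2\Gamma(2\gamma+1)\Gamma(2\al+2\gamma+1)$.

\medskip
We find the determinant of every block, for an arbitrary real arrangement and
an arbitrary finite group of its symmetries. The function in the exponent may be
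any convex polynomial of degree at most two, and the weights of the hyperplanes
may be noncommuting matrices, as in the Knizhnik--Zamolodchikov connection. The
answer has the shape of a fixed point formula. A symmetry contributes the
critical values on its fixed subspace, and gamma factors governed by its complex
eigenspaces.

Several related formulas are known. On a line, Terasoma treated matrix weights
[T1] and polynomial exponents [T2], see also [BE]. In any dimension, Saito and
Terasoma [ST] computed the determinant of periods of a connection with regular
singularities, modulo the multiplicative groups of the fields of definition.
Our formula is an exact equality, and it allows an irregular singularity. For a
reflection group and a Gaussian exponent the invariant block is the
Macdonald--Mehta integral. Denef and Loeser [DL] related that integral to the
monodromy of the discriminant and to regular eigenvectors, and the corresponding
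equivariant Euler characteristics were computed in [DeL]. Our exponents extend
these Euler characteristics to all arrangements. The plan of combining a
difference equation with asymptotics is classical, cf.\ [A], [LS]. The comparison
of logarithmic complexes by residues follows [D], [A], [ST].

Sections \ref{arr}--\ref{per} introduce the beta-function of a block, the
critical values, and the period operator. Our main result is
Theorem~\ref{main}; it is proved in Section~\ref{proofs} together with the
statements preceding it. Sections~\ref{selb} and~\ref{pfselb} work out the
formula for Selberg type integrals and all representations of the symmetric
group.

\section{Arrangements}\label{arr}

\subsection{Admissible domains}

Let $V$ be an oriented real affine space of dimension $n$, with vector space
$\vec V$. Let $A=\{H_i\}_{i\in I}$ be a finite set of hyperplanes
$H_i=\{f_i=0\}$, and let $f_i^0$ be the linear part of $f_i$. The {\it domains}
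are the components of $V-\bigcup H_i$. The complement of the complexified
arrangement is denoted by $M$.

Let $f_0$ be a convex polynomial of degree at most two. Choosing an origin,
write $f_0=q+\ell+\mathrm{const}$, with a quadratic form $q\ge0$ and a linear
form $\ell$. The space $K=\ker q\cap\ker\ell$ consists of the translations
preserving $f_0$.

A domain $\Delta$ is {\it admissible} if all the sets
$\overline\Delta\cap\{f_0\le t\}$ are compact. Equivalently, the recession cone
$R_\Delta$ of $\overline\Delta$ contains no vector $w\ne0$ with $q(w)=0$ and
$\ell(w)\le0$. By convexity, $f_0\ge\delta|x|-C$ on such a domain, with
$\delta>0$. For linear $f_0$ these are the bounded and the growing domains of
[MTV]. Let $\Ch$ be the set of admissible domains. We assume that
\begin{equation}\label{ess}
K\cap\bigcap_{i\in I}\ker f_i^0=0,
\end{equation}
since otherwise $\Ch$ is empty. An arrangement with a vertex satisfies
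(\ref{ess}).

Let a finite group $G$ of order $r$ act on $V$ by affine maps preserving $A$ and
$f_0$. A superscript $g$ denotes the fixed set of $g\in G$, and $G_v$ denotes
the stabilizer of an object $v$.

\subsection{Edges, directions and their volumes}

An {\it edge} is a nonempty intersection of hyperplanes of $A$. Let $L_+$ be the
set of edges other than $V$. A {\it direction} is a nonzero space of the form
$K\cap\bigcap_{i\in J}\ker f_i^0$, $J\subset I$. Let $L_-$ be the set of
directions. To each $v\in L_+\sqcup L_-$ we attach a sign, a set of indices, an
affine space and a vector space:
$$
\begin{array}{lllll}
v=F\in L_+:&\sigma_v=1,&I(v)=\{i\mid F\subset H_i\},&T_v=F,&N_v=\vec V/\vec F;\\[2pt]
v=L\in L_-:&\sigma_v=-1,&I(v)=\{i\mid f_i^0|_L\ne0\},&T_v=V/L,&N_v=L.
\end{array}
$$
The functions $f_0$ and $f_i$, $i\notin I(v)$, are defined on $T_v$, and they
give an arrangement satisfying (\ref{ess}). The forms $f_i^0$, $i\in I(v)$, are
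defined on $N_v$.

Let $g\in G_v$ and $\zeta^r=1$. The {\it length} $l(v,g)$ is the number of
admissible domains of $T_v$ preserved by $g$. Let $\PP(v,g,\zeta)$ be the variety
of lines in $N_v\otimes\C$ on which $g$ acts by $\zeta$ and on which no $f_i^0$,
$i\in I(v)$, vanishes identically. The {\it width} and the {\it volume} are
$$
s(v,g,\zeta)=(-1)^{\dim N_v^g-1}\chi\bigl(\PP(v,g,\zeta)\bigr),\qquad
\vol(v,g,\zeta)=l(v,g)\,s(v,g,\zeta),
$$
where $\chi$ is the Euler characteristic. Complex conjugation shows that they
are unchanged by $\zeta\mapsto\zeta^{-1}$. We put $\vol(v)=\vol(v,1,1)$.

\subsection{The beta-function of a block}

Let $W$ be a finite-dimensional complex representation of $G$. {\it Weights} are
operators $\al_i\in\End W$ such that $g\al_ig^{-1}=\al_j$ whenever $gH_i=H_j$,
and
$$
\om_\al\wedge\om_\al=0,\qquad\text{where}\quad
\om_\al=\sum_{i\in I}\al_i\,\frac{df_i}{f_i}.
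$$
Put $\al(v)=\sum_{i\in I(v)}\al_i$. The weights are {\it positive} if all
eigenvalues of the operators $\al(F)$, $F\in L_+$, have positive real parts.
{\it Scalar} weights are those on the trivial representation $W=\C$.

Let $\rho$ be a finite-dimensional complex representation of $G$. Let $W_{v,b}$
be the generalized eigenspace of $\al(v)$ with eigenvalue $b$. For an integer $m$
put
$$
e_\rho(v,b,m)=\frac1{|G_v|}\sum_{g\in G_v}\tr(g^{-1}|\rho)\,\tr(g|W_{v,b})
\sum_{\zeta^r=1}\vol(v,g,\zeta)\,\zeta^m .
$$
This is an even $r$-periodic function of $m$. Its values are integers, see
Theorem~\ref{prop}. For $1\le m\le k$ put
$$
\Gamma_{k,m}(z)=k^{z/k}\,\Gamma\Bigl(\frac{z+m}k\Bigr)\Big/
\Gamma\Bigl(\frac mk\Bigr).
$$
If $k$ divides $r$, the multiplication formula of Gauss gives
\begin{equation}\label{gauss}
\prod_{1\le m\le r,\ m\equiv j\ (k)}\Gamma_{r,m}=\Gamma_{k,j},
\qquad 1\le j\le k .
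\end{equation}

\begin{definition}
The beta-function of the block $\rho$ is
$$
B_\rho(\al)=\prod_{[v]}\ \prod_b\ \prod_{m=1}^r
\Gamma_{r,m}(b)^{\sigma_ve_\rho(v,b,m)} .
$$
Here $v$ runs over representatives of the $G$-orbits in $L_+\sqcup L_-$, and $b$
runs over the distinct eigenvalues of $\al(v)$.
\end{definition}

For positive matrix weights, an eigenvalue attached to a direction may be a pole
of $\Gamma_{r,m}$. In that case $B_\rho(\al)$ means the limit of the
beta-functions of the weights $\al_i+\lambda$ as $\lambda\to0$.

\section{Properties of an arrangement with symmetries}

If $f_0$ is a regular function on a complex variety $Z$, put
$\chi(Z,f_0)=\chi(Z)-\chi(f_0^{-1}(t))$, with $t$ generic. For positive numbers
$a=(a_i)_{i\in I}$ put $\Psi_a=\sum a_i\log|f_i|-f_0$.

\begin{theorem}\label{prop}
$(i)$ The form $\om_a-df_0$ has exactly one zero $x_\Delta$ in each admissible
domain $\Delta$, namely the maximum point of $\Psi_a$. These zeros are
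nondegenerate, and there are no others in $M$.

$(ii)$ The map $\Delta\mapsto\Delta^g$ is a bijection from the admissible domains
preserved by $g$ to the admissible domains of $V^g$. Their number is
$(-1)^{\dim V^g}\chi(M^g,f_0)$.

$(iii)$ The numbers $e_\rho(v,b,m)$ are integers.
\end{theorem}

If $V^g$ lies in a hyperplane of $A$, we agree that it has no domains. For
$f_0=0$, part $(i)$ is due to Varchenko [V3]. Parts $(i)$ and $(ii)$ are proved
in Section~\ref{pfprop}, and part $(iii)$ in Section~\ref{eqs}.

\section{Critical values}

Let $\Delta$ be admissible, and let $f$ be an affine function without zeros on
$\Delta$. Put $R=R_\Delta$ and $R_0=R\cap\ker q$, so that $\ell>0$ on
$R_0-\{0\}$. Define the {\it critical value} $c(f,\Delta)$ and the {\it rate}
$\kappa$ by
$$
\begin{array}{lll}
c(f,\Delta)=\max_{\overline\Delta}|f|,&\kappa=0,&\text{if } f^0|_R=0;\\[3pt]
c(f,\Delta)=\sup_{R-R_0}|f^0|/\sqrt{2q},&\kappa=\frac12,&
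\text{if } f^0|_R\ne0,\ f^0|_{R_0}=0;\\[3pt]
c(f,\Delta)=\max_{R_0-\{0\}}|f^0|/\ell,&\kappa=1,&\text{if } f^0|_{R_0}\ne0.
\end{array}
$$
The first and the third cases are those of [MTV]. The supremum is finite, see
the proof of Lemma~\ref{asym}. These numbers are related to the points
$x_\Delta$ as follows.

\begin{theorem}\label{prodcrit}
Let the $a_j$ be positive even integers. Then, for every $i\in I$,
$$
\prod_{\Delta\in\Ch}|f_i(x_\Delta)|=\prod_{\Delta\in\Ch}c(f_i,\Delta)
\prod_{v:\ i\in I(v)}a(v)^{\sigma_v\vol(v)} .
$$
\end{theorem}

Choose base points $o_\Delta\in\Delta$ with $o_{g\Delta}=g\,o_\Delta$; this is
possible since domains are convex. The {\it product of critical values of the
block $\rho$} is
$$
c_\rho(\al)=\exp\Bigl(\frac1r\sum_{g\in G}\tr(g^{-1}|\rho)
\sum_{\Delta\in\Ch,\ g\Delta=\Delta}\ \sum_{i\in I}
\tr(g\al_i)\,\log\frac{c(f_i,\Delta^g)}{|f_i(o_\Delta)|}\Bigr),
$$
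where $c(f_i,\Delta^g)$ is computed in the space $V^g$.

\section{Hypergeometric period operator}\label{per}

A {\it flag} of length $k\ge0$ is a chain of edges
$\xi=(V=F^0\supset\dots\supset F^k)$ with $\codim F^j=j$. Following [SV], put
$$
\om_\al(F)=\sum_{i\in I(F)}\al_i\,\frac{df_i}{f_i},\qquad
\Xi_\al(\xi)=\om_\al(F^k)\wedge\dots\wedge\om_\al(F^1).
$$
The flag is {\it adjacent} to $\Delta$ if $\dim(\overline\Delta\cap F^j)=n-j$ for
all $j$. In that case let $\Delta_\xi$ be the face $\overline\Delta\cap F^k$,
oriented as follows. If $w_j$ points from $F^j$ into
$\overline\Delta\cap F^{j-1}$, then $w_k,\dots,w_1$, followed by a positive frame
of $\Delta_\xi$, is a positive frame of $V$. If the flag is not adjacent, put
$\Delta_\xi=0$.

Call an edge {\it elliptic} if $q$ is positive definite on its vector space.
Vertices are elliptic. Let $\cF$ be the direct sum, over all flags $\xi$ ending
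at an elliptic edge, of the lines of constant complex forms $\nu$ of top degree on
that edge. The $n$-form $\Xi_\al(\xi)\wedge\nu$ does not depend on how $\nu$ is
extended to $V$.

Let $\Fun(W)$ be the space of $W$-valued functions on $\Ch$, with its natural
$G$-action. Let $Y_\Delta:\Delta\to\End W$ be the solution of
$dY=Y\om_\al$, $Y(o_\Delta)=1$. Define $\Pi_\al:\cF\otimes W\to\Fun(W)$ and
$\Pi_0:\cF\to\Fun(\C)$ by
$$
\Pi_\al\bigl((\xi,\nu)\otimes w\bigr)(\Delta)
=\int_\Delta e^{-f_0}\,Y_\Delta\,\Xi_\al(\xi)w\wedge\nu,\qquad
\Pi_0(\xi,\nu)(\Delta)=\int_{\Delta_\xi}e^{-f_0}\nu .
$$

\begin{theorem}\label{oper}
Let the weights be positive. Then the integrals converge, $\Pi_0$ is surjective,
and there is a unique endomorphism $P(\al)$ of $\Fun(W)$ with
$\Pi_\al=P(\al)\circ(\Pi_0\otimes1)$. It commutes with $G$, and
$P(\epsilon\al)\to1$ as $\epsilon\to+0$.
\end{theorem}

We call $P(\al)$ the {\it period operator}. It is the period matrix divided by
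its limit at zero weights, and it requires no ordering of the hyperplanes. Its
{\it block} $P_\rho(\al)$ is the operator which it induces on
$\Hom_G(\rho,\Fun(W))$.

For scalar weights, scale the $f_i$ so that $G$ permutes the functions $|f_i|$.
One may then use $\prod|f_i|^{\al_i}$ in place of $Y_\Delta$, provided that the
denominators $|f_i(o_\Delta)|$ are dropped from $c_\rho$. This multiplies
$\det P_\rho$ and $c_\rho$ by the same number. We call this the {\it standard
normalization}.

\section{The main theorem}

In the present notation the known formula reads as follows.

\begin{theorem}[{\rm[V1], [DT], [MTV]}]\label{old}
Let $A$ have a vertex, let $\deg f_0\le1$, and let the weights be scalar and
positive. Then, in the standard normalization,
$$
\det P(\al)=\prod_{\Delta\in\Ch}\prod_{i\in I}c(f_i,\Delta)^{\al_i}\
\prod_{v\in L_+\sqcup L_-}\Gamma(\al(v)+1)^{\sigma_v\vol(v)} .
$$
\end{theorem}

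Our result is the following.

\begin{theorem}\label{main}
Let $A$ be a real arrangement and $f_0$ a convex polynomial of degree at most
two, satisfying $(\ref{ess})$. Let $G$ be a finite group preserving them, and let
$\al$ be positive weights on a representation $W$ of $G$. Then, for every
representation $\rho$ of $G$,
\begin{equation}\label{mainf}
\det P_\rho(\al)=c_\rho(\al)\,B_\rho(\al).
\end{equation}
\end{theorem}

By (\ref{gauss}), the case of the regular representation contains
Theorem~\ref{old}. That theorem is not used in the proof.

Put $\Lambda_\zeta=\sum_{m=1}^r\zeta^m\log\Gamma_{r,m}$. Scale the weights down
so that all logarithms are given by their power series. By the orthogonality of
characters, (\ref{mainf}) becomes the fixed point formula
\begin{align*}
\tr\bigl(g\log P(\al)\bigr)={}&
\sum_{g\Delta=\Delta}\sum_{i}\tr(g\al_i)\log\frac{c(f_i,\Delta^g)}{|f_i(o_\Delta)|}\\
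&+\sum_{gv=v}\sum_\zeta\sigma_v\vol(v,g,\zeta)\,
\tr\bigl(g\,\Lambda_\zeta(\al(v))\bigr).
\end{align*}

{\sc Remark 1.} Up to the choice of branches and orientations, the matrix of
[MTV] is $P\circ\Pi_0$ evaluated on the flags of the $\beta${\bf nbc}-bases.
With the orientations of that paper, the determinant of $\Pi_0$ on these flags is
the product of the values of $e^{-f_0}$ at their vertices, because there is only
one adjacent matching [MTV, Proposition~5.2]. It equals
$\prod_\Delta\exp(-\min_{\overline\Delta}f_0)$, see the end of
Section~\ref{pfoper}. This accounts for the exponential factors of [MTV]. The
volumes there should be read in the arrangement enlarged by a distant level
hyperplane of $f_0$, which is the arrangement used in their proof. For this reason
our lengths count admissible faces, and not just bounded ones.

{\sc Remark 2.} The hypothesis on $f_0$ marks the range in which the domains give
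a square period matrix. For $p\ge1$ points on a line and $\deg f_0=k\ge1$, the
twisted cohomology has dimension $p+k-1$. There are only $p+1$ intervals, and for
$f_0=-t^2$ only $p-1$ of them give convergent integrals.

\section{Proofs}\label{proofs}

\subsection{Logarithmic forms}\label{logs}

In the complex projective completion of $V$, blow up all nonempty intersections
of the subspaces $\overline{H_i}$, $H_\infty$ and $\PP(K)$, in the order of
increasing dimension. By [DP], the result $\overline X$ is smooth, and
$\overline X-M$ is a divisor with simple normal crossings. It has one component
for each intersection, and two components meet only if the subspaces are nested.
In particular, different components in one $G$-orbit are disjoint.

The projection $\pi:V\to V/K$ extends to a morphism from $\overline X$ to the
projective completion of $V/K$. Let $X$ be the preimage of $(V/K)_\C$. Then $f_0$
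is regular on $X$, and $\overline X-X$ is a union of boundary components. The
divisor $D=X-M$ has components $D_v$, $v\in L_+\sqcup L_-$. The order of $f_i$
along $D_v$ is $\sigma_v$ if $i\in I(v)$, and $0$ otherwise. The part of $D_v$
outside the other components is
\begin{equation}\label{stratum}
M_v\times\PP(v,1,1),
\end{equation}
where $M_v$ is the complex complement of the arrangement in $T_v$. Its normal
bundle is the $\sigma_v$-th power of the tautological bundle of the second
factor.

For $J\subset I$ put $e_J=\bigwedge_{i\in J}df_i/f_i$. Let $\cC$ be the span of
the forms $e_J\wedge\pi^*\theta$, where $\theta$ is a polynomial form on $V/K$.
From now on we omit $\pi^*$.

\begin{lemma}\label{van}
$H^0(X,\Omega^k_X(\log D))=\cC^k$, and the higher cohomology of this sheaf
vanishes.
\end{lemma}

\pf We prove this for any arrangement, any affine map $\pi$, and any smooth
$X\supset M$ which is proper over the target and has a simple normal crossing
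boundary. The cohomology does not depend on $X$. Indeed, two choices are dominated
by a third, and a proper morphism $\varphi:X'\to X$ identical on $M$ has
$R\varphi_*\Omega^k_{X'}(\log D')=\Omega^k_X(\log D)$ [MP, Theorem~31.1].

For the empty arrangement take $X=\pi(V)_\C\times\PP^j$. The claim holds since
$\Omega^k_{\PP^j}(\log H_\infty)$ is a sum of copies of $\mathcal O(-k)$, which
is acyclic for $1\le k\le j$.

To add a hyperplane $H=\{f=0\}$, choose $X$ for the smaller arrangement so that
$D+\overline H$ has simple normal crossings. Consider the residue sequence
$$
0\to\Omega_X^k(\log D)\to\Omega_X^k(\log(D+\overline H))\to
\Omega_{\overline H}^{k-1}(\log D|_{\overline H})\to0 .
$$
By induction on the number of hyperplanes, the lemma holds for the outer terms.
Every global section on the right is then the residue of $(df/f)\wedge\phi$, with
$\phi$ in the space $\cC$ of the smaller arrangement. Hence the lemma holds for the
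middle term. \qed

For an edge $F$, possibly $F=V$, let $O_F$ be the span of the $e_J$ with
$|J|=\codim F$ and $\bigcap_{i\in J}H_i=F$. We use the following facts from
[OT] and [SV, Section~2]. The sum of the spaces $O_F$ is direct and contains all
$e_J$. We have $\dim O_F=(-1)^{\codim F}\mu(F)$, where $\mu$ is the M\"obius
function. Iterated residues identify $O_F^*$ with the space spanned by the flags
ending at $F$, modulo the relations
\begin{equation}\label{gap}
\sum_{F^j}(F^0\supset\dots\supset F^j\supset\dots\supset F^k)=0,\qquad 0<j<k,
\end{equation}
in which only $F^j$ varies.

In suitable coordinates on $V/K$ the function $f_0$ is $|x|^2+\mathrm{const}$ or
$|x|^2+y$. Give $x_j$ and $dx_j$ the {\it order} one, and $y$ and $dy$ the order
two. For each edge $F$ choose affine coordinates $(x',x'')$ on $V/K$ with
$\pi(F)=\{x''=0\}$. We take them to be functions of $x$, except that, if $y$ is
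present, one of them is $y$ plus an affine function of $x$. Such a change
preserves the filtration by order. Let $\Omega_F$ be the space of polynomial forms
in $x'$.

If $e_J\in O_F$, then $dx''_j\wedge e_J=0$. Contract this with the Euler field
centered at a point of $F$:
$$
x''_j\,e_J=dx''_j\wedge\sum_{i\in J}\pm\, e_{J-\{i\}} .
$$
Thus $e_J\wedge\theta$ equals $e_J\wedge\theta|_{\pi(F)}$ plus terms with smaller
$J$ and no larger order. It follows that
\begin{equation}\label{dec}
\cC=\bigoplus_F O_F\wedge\Omega_F,\qquad O_F\wedge\Omega_F\cong O_F\otimes\Omega_F .
\end{equation}
To see that there are no relations, take the iterated residues at an edge of the
least dimension occurring in a relation.

If $f_0$ is bounded below on $F$, put $\nu_F=\bigwedge dx'_j$. Let $\cE$ be the
sum of the spaces $O_F\wedge\nu_F$ over these edges. It is finite-dimensional and
$G$-invariant, and $\cE^n$ is the sum over the elliptic edges. Both $d$ and
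$df_0\wedge$ vanish on $\cE$. If $f_i^0$ vanishes on $\vec F\cap K$, then
$df_i\wedge O_F\wedge\nu_F=0$. Otherwise $F\cap H_i$ is an edge with the same image
under $\pi$. So $(\cE\otimes W,\om_\al\wedge)$ is a complex, graded by the
subspaces $\pi(F)$.

Let $\cC(k,j)$ be the part of (\ref{dec}) of order at most $k$ with $\dim F\ge j$.

\begin{lemma}\label{kos}
$(i)$ Let $u\ne0$, and let $\nabla$ be $d+\om_\al-u\,df_0$ or $\om_\al-u\,df_0$.
Then $(\cE\otimes W,\om_\al)\subset(\cC\otimes W,\nabla)$ is a quasi-isomorphism.
This also holds over $\C[\lambda]$ if the weights are polynomials in $\lambda$.

$(ii)$ $\cC^n(k,j)\subset\bigl(\cE^n\cap\cC(k,j)\bigr)+df_0\wedge\cC^{n-1}(k-2,j)$.
\end{lemma}

\pf Let $q_F$ be the part of order two of $f_0|_{\pi(F)}$. It is a nondegenerate
quadratic form in $x'$ if $f_0$ is bounded below on $F$. Otherwise it is one
coordinate plus a quadratic form in the others. Let $\partial$ act on
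$O_F\wedge\Omega_F$ as $dq_F\wedge$. By the exactness of the Koszul complex,
$\partial$ is exact on $\cC/\cE$. On $\cC(k,j)$ the operator $df_0\wedge$ agrees
with $\partial$ modulo $\cC(k+1,j)+\cC(k+2,j+1)$. Induction on $(k,n-j)$ in the
lexicographic order gives $(ii)$.

Choose a contracting homotopy $h$ for $\partial$ on $\cC/\cE$ which preserves $F$
and lowers the order by two. The operators $d$ and $\om_\al\wedge$ do not raise the
order. So $\nabla h+h\nabla$ is $-u$ plus an operator which lowers $(k,n-j)$, and
therefore it is invertible. A complex with a null-homotopic automorphism is
acyclic. \qed

\subsection{Proof of Theorem \ref{prop}$(i)$, $(ii)$}\label{pfprop}

Let $z\in M$ be a zero of $\eta=\om_a-df_0$. On $\vec V$ consider the form
$$
Q_z(w)=\sum a_if_i^0(w)^2/|f_i(z)|^2+2q(w).
$$
If $Q_z(w)=0$, then $0=\eta_z(w)=-\ell(w)$, and $w=0$ by (\ref{ess}). So $Q_z$ is
positive definite. For $w=\mathrm{Im}\,z$ we have
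$0=\mathrm{Im}\,\eta_z(w)=-Q_z(w)$. Hence $z$ is real, and the Hessian $-Q_z$ of
$\Psi_a$ is nondegenerate. By concavity, a domain contains at most one zero.

On an admissible domain $\Psi_a$ attains its maximum. On any other domain, take a
nonzero $w$ in the cone $R_\Delta\cap\{q=0,\ \ell\le0\}$. Then $\eta(w)>0$
throughout $\Delta$ by (\ref{ess}). This proves $(i)$.

\begin{lemma}\label{eval}
Let $dx$ be a constant volume form on $V$. For positive numbers $a_i$ the sequence
$0\to\cE^0\to\dots\to\cE^n\to\Fun(\C)\to0$ is exact, where the inner maps are
$\om_a\wedge$ and the last one sends $\phi$ to the values $(\phi/dx)(x_\Delta)$.
\end{lemma}

\pf The residues $\sigma_va(v)$ of $\eta$ are nonzero. Hence $\eta\wedge$ is exact
near $D$, both on logarithmic and on meromorphic forms. By Lemmas~\ref{van}
and~\ref{kos}, $(\cE,\om_a)$ is therefore quasi-isomorphic to the Koszul complex of
$\eta$ on the affine variety $M$. Now apply $(i)$. \qed

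A generic level set of $f_0$ in $\pi(F)_\C$ is a complex sphere if $f_0$ is
bounded below on $F$, and is isomorphic to an affine space otherwise. So
$\chi(F_\C,f_0)$ is $(-1)^{\dim\pi(F)}$ or $0$, respectively. M\"obius inversion and
Lemma~\ref{eval} give
$$
\chi(M,f_0)=\sum_F\mu(F)\chi(F_\C,f_0)=\sum_k(-1)^k\dim\cE^k=(-1)^n|\Ch| .
$$

By convexity, a domain is preserved by $g$ if and only if it meets $V^g$. For such
a domain the cone $R_\Delta\cap\{q=0,\ \ell\le0\}$ is $g$-invariant, and it contains
no line by (\ref{ess}). If it is nonzero, averaging gives a nonzero fixed vector in
it. So $\Delta$ is admissible if and only if $\Delta^g$ is. The last displayed
formula, applied to $V^g$, completes the proof of $(ii)$. \qed

\subsection{Proof of Theorem \ref{oper}}\label{pfoper}

Near a real point of $\overline X$, let $z_j=0$ be the boundary components. There
$\om_\al=\sum R_j\,dz_j/z_j$ plus a holomorphic form. The residues $R_j$ are
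constant and commute, and $R_j=\al(F)$ for the component of an edge $F$. We use two
facts from the local theory of such systems [D], [YT].
\begin{itemize}
\item The entries of $Y_\Delta$ are finite sums of holomorphic functions multiplied
by $\prod|z_j|^{b_j}\log^{k_j}|z_j|$, where $b_j$ is an eigenvalue of $R_j$.
\item For the weights $\epsilon\al$ with small $\epsilon$, we have
$Y_\Delta=C(\epsilon)\prod|z_j|^{\epsilon R_j}Z(\epsilon,z)$, where $C$ and $Z$ are
holomorphic and equal $1$ at $\epsilon=0$.
\end{itemize}
Let $u>0$. On an admissible domain $e^{-uf_0}$ vanishes to infinite order at the
components lying over $H_\infty$. So the integrals
$$
J_u(\phi)(\Delta)=\int_\Delta e^{-uf_0}Y_\Delta\,\phi,\qquad\phi\in\cC^n\otimes W,
$$
converge, and the Stokes formula has no boundary terms. In particular, $J_u$
vanishes on the image of $d+\om_\al-u\,df_0$.

If $f_i$ is constant on $F^k$, then $df_i\wedge\Xi_\al(\xi)=0$. Hence
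\begin{equation}\label{step}
\om_\al\wedge\Xi_\al(\xi)=\sum_F\Xi_\al(\xi,F),
\end{equation}
where $F$ runs over the edges of codimension one in $F^k$. Also
$\om_\al(F)\wedge\om_\al(F)=0$ for each edge $F$, since this form is a sum of
components of $\om_\al\wedge\om_\al$ in the direct sum of the spaces $O_{F'}$. Apply
(\ref{step}) to the hyperplanes containing $F^{j+1}$ and to the flag ending at
$F^{j-1}$. It shows that $\Xi_\al$ respects the relations (\ref{gap}).

\begin{lemma}\label{lim}
Let $\xi$ have length $k$. Let $\theta$ be a smooth $(n-k)$-form on $V$ with compact
support, or a constant form times $e^{-f_0}$. For the weights $\epsilon\al$,
$$
\lim_{\epsilon\to+0}\int_\Delta Y_\Delta\,\Xi_{\epsilon\al}(\xi)\wedge\theta
=\Bigl(\int_{\Delta_\xi}\theta\Bigr)\cdot1_W .
$$
\end{lemma}

\pf We have $\Xi_{\epsilon\al}(\xi)=\epsilon^k\Xi_\al(\xi)$. Use a partition of unity
on $\overline X(\R)$, and split each $df_i/f_i$ into its polar and holomorphic parts.
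Each polar factor at an edge contributes a simple pole in $\epsilon$, by the formula
$\int_0^1z^{\epsilon R}\varphi(z)\,dz/z=(\epsilon R)^{-1}\varphi(0)+O(1)$. So only the
terms with $k$ such factors survive in the limit. Each gives a constant operator
times the integral of $\theta$ over a corner belonging to $k$ nested edges. That
integral vanishes unless the smallest of the edges has codimension exactly $k$. In
that case the edge is $F^k$, since it lies in the $k$ independent hyperplanes of the
term. Thus the limit is a constant operator times
$\int_{\overline\Delta\cap F^k}\theta$.

We find the operator by induction on $k$. For $k=0$ it is $1$. Formula (\ref{step})
and the Stokes formula give
$$
\sum_F\int_\Delta Y_\Delta\,\Xi_{\epsilon\al}(\xi,F)\wedge\theta
=(-1)^{k+1}\int_\Delta Y_\Delta\,\Xi_{\epsilon\al}(\xi)\wedge d\theta
$$
for compactly supported $\theta$ of degree $n-k-1$. With our orientations,
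$\sum_F\Delta_{(\xi,F)}=(-1)^{k+1}\partial\Delta_\xi$. Take $\theta$ supported near a
general point of one edge $F$ and pass to the limit. \qed

So $\Pi_{\epsilon\al}\to\Pi_0\otimes1$. Next let $\Gamma_0=\sum c_\Delta\Delta$ be a
nonzero chain of admissible domains, and choose a longest flag $\xi$ with
$\Gamma_\xi=\sum c_\Delta\Delta_\xi\ne0$. Then $\partial\Gamma_\xi=0$, so $\Gamma_\xi$
is a nonzero multiple of the whole edge $F^k$. This edge is covered by closures of
admissible domains, hence is elliptic, and $\int_{\Gamma_\xi}e^{-f_0}\nu\ne0$ for
$\nu\ne0$. No nonzero functional annihilates the image of $\Pi_0$, so $\Pi_0$ is
surjective.

Let $\cH$ be the quotient of $\cF$ by the relations (\ref{gap}) and by the sums
$\sum_F\bigl((\xi,F),\nu_{F^k}|_F\bigr)$. Here $\xi$ ends at an edge $F^k$ occurring in
$\cE^{n-1}$, and $F$ runs over the elliptic edges of codimension one in $F^k$. The space
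$\cH$ is graded by the length of flags. By (\ref{step}), $\Xi_\al$ induces a map
$$
\Xi_\al:\cH\otimes W\to H^n(\cE\otimes W,\om_\al),\qquad\text{and}\qquad
\Pi_\al=J_1\circ\Xi_\al .
$$
So $\Pi_\al$ factors through $\cH\otimes W$, and $\Pi_0$, being a limit, factors through
$\cH$.

For positive numbers $a_i$ we have
$\Xi_a(\xi)=\sum_J(\prod_{i\in J}a_i)\,\mathrm{Res}_\xi(e_J)\,e_J$, with a suitable sign
convention for the residue. This is a positive definite form on the real part of
$O_F^*$, so $\Xi_a:O_F^*\to O_F$ is bijective. Hence $\cH\cong H^n(\cE,\om_a)$, and
$\dim\cH=|\Ch|$ by Lemma~\ref{eval}. Therefore $\Pi_0$ is bijective on $\cH$, and
\begin{equation}\label{P}
P(\al)=J_1\circ\Xi_\al\circ(\Pi_0^{-1}\otimes1).
\end{equation}

From now on we multiply the natural action of $g\in G$ on forms and on $\cF$ by
$\det g=(-1)^{\codim V^g}$. Then $J_u$, $\Xi_\al$ and $\Pi_0$ commute with $G$, and so
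does $P$. Theorem~\ref{oper} is proved. \qed

Let us also justify Remark~1. An affine function $f_0$ attains its minimum over the
support of a nonzero $\Gamma_\xi$ of positive dimension at a point of the support of
$\partial\Gamma_\xi$. So the flag above can be chosen to end at a vertex where $f_0$
takes its minimum over the support of $\Gamma_0$. Hence $\Pi_0$ maps the span of the
flags with vertex in $\{f_0\le t\}$ onto the functions supported on the domains with
$\min f_0\le t$. The space $\cH$ is graded by the value of $f_0$ at the vertex. So, for
a basis of flags, these values are the numbers $\min_{\overline\Delta}f_0$ in some order.

\subsection{A differential equation and a difference equation}\label{eqs}

Replacing $W$ by $W\otimes\rho^*$, we may assume that $\rho$ is trivial. We omit $\rho$
from $e$, $B$ and $c$, and write $P^G$ for the block on $\Fun(W)^G$.

Fix $G$-invariant positive integers $a_i$ divisible by $2r$. The polynomial
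$U=\prod f_i^{a_i}$ is $G$-invariant. Call weights $\al$ {\it generic} if
$(\cE\otimes W,\om_\al)$ is exact in degrees less than $n$. By Lemma~\ref{eval} and
semicontinuity, $\al+\lambda a$ is generic for all but finitely many $\lambda$.

Fix bases in the spaces $\cE_G^k=(\cE^k\otimes W)^G$ and in $\Fun(W)^G$. For generic
$\al$ they determine a generator $\vartheta_\al$ of $\det H^n(\cE_G,\om_\al)$, see
[GKZ, Appendix~A]. Comparing Euler characteristics with Lemma~\ref{eval}, we see that
$H^n(\cE_G,\om_\al)$ and $\Fun(W)^G$ have equal dimensions. For generic positive $\al$,
let $\tau(\al,u)$ be the determinant of $J_u$ between these spaces, evaluated on
$\vartheta_\al$. The function $\tau(\al+\lambda a,u)$ is meromorphic in $\lambda$ on the
half-plane where $\al+\lambda a$ is positive.

\begin{lemma}\label{ode}
$\tau(\al,u)=\tau(\al,1)\,u^{\beta(\al)}e^{-\beta_1(u-1)}$, where $\beta(\al)$ does not
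depend on $u$, and $\beta_1$ depends neither on $u$ nor on $\al$.
\end{lemma}

\pf We have $u\,\partial_uJ_u(\phi)=-J_u(uf_0\phi)$. Let $\phi\in\cE^n\otimes W$ belong
to an elliptic edge $F$ of dimension $j$, so that $\phi$ has order $j$. On $F$ we have
$(f_0-\min_Ff_0)\nu_F=df_0\wedge\theta$ with $\theta$ of order at most $j$. By
(\ref{dec}) and Lemma~\ref{kos}$(ii)$,
$$
f_0\phi=(\min\nolimits_Ff_0)\,\phi+\phi_1+df_0\wedge\psi,
$$
where $\phi_1\in\cE^n\otimes W$ belongs to edges of dimension greater than $j$, and $\psi$
has order at most $j$. The form $u\,df_0\wedge\psi$ is cohomologous to $(d+\om_\al)\psi$,
which has order at most $j$. Using Lemma~\ref{kos}$(ii)$ repeatedly, we find that
$uf_0\phi$ is cohomologous to
$$
u\,(\min\nolimits_Ff_0)\,\phi+u\,\phi_1+\sum_{k\ge0}u^{-k}\phi_{-k}.
$$
Here $\phi_{-k}\in\cE^n\otimes W$ does not depend on $u$ and belongs to edges of dimension
at most $j-2k$.

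Average over $G$, and take the trace in a basis of $H^n(\cE_G,\om_\al)$ which is
homogeneous for the grading by the orbits of the subspaces $\pi(F)$. Only the first term
and $\phi_0$ contribute, so the trace is $\beta_1u-\beta(\al)$. The number $\beta_1$ is
determined by the dimensions of the graded pieces. These are Euler characteristics up to
sign, so they do not depend on $\al$. \qed

For the difference equation we need an index formula. Let $\overline Z$ be $\overline X$
or a closed stratum of its boundary meeting $X$. Put $Z=\overline Z\cap X$, let $\Sigma$
be the divisor cut on $Z$ by the other boundary components, and put $Z^\circ=Z-\Sigma$.
Call a connection on $Z$ {\it elementary} if it is $\nabla'-u\,df_0$, where $\nabla'$ is a
flat logarithmic connection over $\overline Z$ on the tensor product of a line bundle and
a vector space $W'$.

Its residue $R$ along a component $\Sigma_1=\{z=0\}$ of $\Sigma$ is a constant element of
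$\End W'$, since the closure of $\Sigma_1$ is projective. Let $Q$ be the logarithmic de
Rham complex reduced modulo $z$. The contraction $\iota$ with $z\,\partial/\partial z$ is
well defined on $Q$, and Cartan's formula gives
\begin{equation}\label{cartan}
\nabla\iota+\iota\nabla=R,\qquad\ker\iota=\mathrm{im}\,\iota .
\end{equation}
So $R$ commutes with $\nabla$. The kernels of the powers of $R-b$, for the eigenvalues
$b$, filter $Q$ by subcomplexes, with $R$ scalar on the quotients. A quotient with $R\ne0$
is acyclic. A quotient with $R=0$ is an extension of $(\ker\iota)[-1]$ by $\ker\iota$, and
$\ker\iota$ is the logarithmic de Rham complex of an elementary connection on $\Sigma_1$.

\begin{lemma}\label{lef}
The logarithmic de Rham cohomology of an elementary connection is finite-dimensional.
Suppose that $g\in G$ preserves $Z$ and acts on the line bundle and on $W'$, preserving
the connection. Then the alternating trace of $g$ on the cohomology is
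$\sum_T\chi(T,f_0)\,t_T$. Here $T$ runs over the components of $(Z^\circ)^g$, and $t_T$ is
the trace of $g$ on a fiber over $T$.
\end{lemma}

\pf First consider the de Rham cohomology of $Z^\circ$. The direct image of $\nabla'$ under
$f_0$ is a complex on the affine line with regular holonomic cohomology. Twisting a regular
holonomic module by $e^{-ut}$ lowers $\dim H^0-\dim H^1$ by its generic rank; this is the
index formula [D, II.6]. Apply it to each eigenspace of $g$, and use the comparison
theorem for regular singularities, cf.\ [S]. The alternating trace is thus the Lefschetz
number of $g$ on $Z^\circ$ minus that on a generic fiber of $f_0$, both with coefficients in
the local system of $\nabla'$. The Lefschetz formula for a map of finite order gives the
stated sum.

Now pass from the logarithmic complex to the meromorphic one by allowing one more pole
along one $g$-orbit of components of $\Sigma$ at a time. The successive quotients are sums
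of complexes $Q$ as above, and all but finitely many are acyclic. By induction on $\dim Z$,
the others have finite-dimensional cohomology. Their alternating traces vanish, because
$\ker\iota$ cancels $(\ker\iota)[-1]$. \qed

Put $h(\al)=\prod_{[F]}\prod_bb^{\,e(F,b,0)}$, where $F$ runs over representatives of the
orbits in $L_+$ and $b$ over the eigenvalues of $\al(F)$. Put $\widetilde B=B/h$.

\begin{lemma}\label{diff}
For any weights $\al$ and any $u>0$, the function
$\tau(\al+\lambda a,u)/\widetilde B(\al+\lambda a)$ is multiplied by a nonzero constant when
$\lambda$ is replaced by $\lambda+1$.
\end{lemma}

\pf For a $G$-invariant family of integers $\m=(m_v)$, put
$$
\cK_\m=R\Gamma\Bigl(X,\ \Omega^\bullet_X(\log D)\bigl(-\textstyle\sum m_vD_v\bigr)
\otimes W[\lambda]\Bigr)^G,
$$
with the differential $\nabla=d+\om_{\al+\lambda a}-u\,df_0$. By Lemmas~\ref{van}
and~\ref{kos}, $\cK_0$ is quasi-isomorphic to $\cE_G[\lambda]$. The residue along $D_v$ is
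$R=\sigma_v(\al(v)+\lambda a(v))+m_v$.

Let $\m'$ be obtained from $\m$ by adding $1$ on the orbit of $v$. The cone of
$\cK_{\m'}\to\cK_\m$ is $R\Gamma(Q)^{G_v}$, where $Q$ is the reduction of the complex of
sheaves along $D_v$. Filter $Q$ so that $\al(v)$ acts on each quotient $Q'$ by a scalar $b$.
On $Q'$ the residue $R$ is a polynomial of degree one in $\lambda$; let $\lambda_0$ be its
root. By (\ref{cartan}), $\iota$ induces a surjective map of complexes from $Q'$ to
$(\ker\iota)|_{\lambda=\lambda_0}[-1]$, and $\iota/R$ is a contracting homotopy of its kernel.

So the cohomology of the cone has finite length. By Lemma~\ref{lef} and (\ref{stratum}), the
sum $\sum_j(-1)^{n-j}\,\mathrm{length}_{\lambda_0}H^j$ equals
$$
\frac{(-1)^{n-1}}{|G_v|}\sum_{g\in G_v}\det g\ \tr(g|W_{v,b})\,\chi(M_v^g,f_0)
\sum_\zeta\chi\bigl(\PP(v,g,\zeta)\bigr)\,\zeta^{-\sigma_vm_v}.
$$
We have $(-1)^n\det g=(-1)^{\dim T_v^g+\dim N_v^g}$, and
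$\chi(M_v^g,f_0)=(-1)^{\dim T_v^g}\,l(v,g)$ by Theorem~\ref{prop}$(ii)$. Hence the sum is
$e(v,b,m_v)$. Since $m_v$ is arbitrary, this proves Theorem~\ref{prop}$(iii)$.

All the complexes $\cK_\m$ therefore have finitely generated cohomology, and they become
quasi-isomorphic over $\C(\lambda)$. Their determinants, with the degree $n$ counted
positively, are free $\C[\lambda]$-modules $\cL_\m$ of rank one in a single line over
$\C(\lambda)$. The module $\cL_0$ is generated by $\vartheta_{\al+\lambda a}$. The order of
the determinant of a generically exact complex is the alternating sum of the lengths of its
cohomology [GKZ, Appendix~A]. So
$$
\cL_{\m'}=\prod_b\bigl(b+\lambda a(v)+\sigma_vm_v\bigr)^{e(v,b,m_v)}\,\cL_\m .
$$
For $m_v=\sigma_va(v)$ we obtain $\cL_\m=p(\lambda)\cL_0$, where
$$
p(\lambda)=\frac{\displaystyle\prod_{[v]\subset L_+}\prod_b\prod_{m=0}^{a(v)-1}
(b+\lambda a(v)+m)^{e(v,b,m)}}
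{\displaystyle\prod_{[v]\subset L_-}\prod_b\prod_{m=1}^{a(v)}
(b+\lambda a(v)+m)^{e(v,b,m)}}
=\frac{\widetilde B(\al+(\lambda+1)a)}{\widetilde B(\al+\lambda a)} .
$$
The second equality follows from $\Gamma_{r,m}(z+r)=(z+m)\Gamma_{r,m}(z)$.

The divisor of $U$ on $X$ is $\sum\sigma_va(v)D_v$. Multiplication by $U$ identifies
$\cK_0$, with $\lambda$ shifted by $1$, with this $\cK_\m$. Hence it takes
$\vartheta_{\al+(\lambda+1)a}$ to $C\,p(\lambda)\,\vartheta_{\al+\lambda a}$, where $C$ is a
unit of $\C[\lambda]$, that is, a nonzero constant. This identity involves finitely many
primitives with poles on $A$, so it can be integrated when $\mathrm{Re}\,\lambda$ is large.
The shift of $\lambda$ multiplies $Y_\Delta$ by $U/U(o_\Delta)$. This proves the lemma for
large $\mathrm{Re}\,\lambda$, and the rest follows by analytic continuation. \qed

\subsection{Asymptotic behavior of the determinant}

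For $g\in G$ and $i\in I$ put
$$
S(g,i)=\sum_{g\Delta=\Delta}\log\Bigl|\frac{f_i(x_\Delta)}{f_i(o_\Delta)}\Bigr|
-\sum_{gv=v,\ i\in I(v)}\sigma_v\vol(v,g,1)\log a(v),
$$
and put $S(\al)=\frac1r\sum_{g,i}\tr(g\al_i)\,S(g,i)$.

\begin{lemma}\label{almost}
Let $\al$ be positive and generic, and let no gamma factor of $B(\al)$ be at a pole. Then
$\det P^G(\al)=e^{S(\al)}B(\al)$.
\end{lemma}

\pf Moving $o_\Delta$ to $o'_\Delta$ multiplies $Y_\Delta$ on the left by
$Y_\Delta(o'_\Delta)^{-1}$. The segment between the two points is fixed by $G_\Delta$, so
$\om_\al$ commutes with $G_\Delta$ along it. By Liouville's formula on $W^{G_\Delta}$, the
numbers $\det P^G$ and $e^{S(\al)}$ acquire the same factor. We may therefore take
$o_\Delta=x_\Delta$.

Let $N\to\infty$ through the integers. Consider the complex
$\cE_G^0\to\dots\to\cE_G^n\to\Fun(W)^G$ for the weights $\al+Na$, with last map $J_N$.
Divide its inner maps by $N$. Divide the $\Delta$-component of $J_N$ by
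$\int_\Delta e^{-Nf_0}(U/U(x_\Delta))^Ndx$. The normalized measures $e^{N\Psi_a}dx$
concentrate at $x_\Delta$, so the complex tends to the one in Lemma~\ref{eval}, tensored
with $W$ and restricted to invariants. The limit is exact. Neither it nor the normalizing
factors depend on $\al$, and the argument also applies to $\al=0$. Hence both terms of the
following ratio are nonzero for large $N$, and
\begin{equation}\label{lap}
\tau(\al+Na,N)/\tau(Na,N)\to1 .
\end{equation}

By Stirling's formula,
$\Gamma_{r,m}(b+Na(v))/\Gamma_{r,m}(Na(v))\sim(Na(v))^{b/r}$. The exponents of $B(Na)$ are
the sums over $b$ of those of $B(\al+Na)$. Moreover,
$$
\sum_b\frac br\sum_{m=1}^re(v,b,m)
=\frac1{|G_v|}\sum_{g\in G_v}\vol(v,g,1)\tr(g\al(v)).
$$
Therefore $\widetilde B(\al+Na)/\widetilde B(Na)\sim N^{k_0}e^{-S(\al)}$ for some
$k_0\in\C$.

Put $\varphi(\al)=\tau(\al,1)/\widetilde B(\al)$. Lemma~\ref{diff} gives
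$\varphi(\al+Na)=\varphi(\al)C_\al^N$ and, for large $N$, $\varphi(Na)=C'C_0^N$, where
$C'\ne0$ does not depend on $\al$. Comparing Lemmas~\ref{ode} and~\ref{diff} for all $u>0$,
we see that $\beta(\al+(N+1)a)-\beta(\al+Na)$ is constant for large $N$. The same holds for
$\al=0$. Thus (\ref{lap}) takes the form
$$
\frac{\varphi(\al)}{C'}\,e^{-S(\al)}\,C^N\,N^{k_1N+k_2}\to1
$$
with complex constants $C,k_1,k_2$. The ratio of consecutive terms tends to $1$, which
forces $k_1=0$ and $C=1$. Then $k_2=0$. We conclude that
\begin{equation}\label{tau}
\tau(\al,1)=C'\,e^{S(\al)}B(\al)/h(\al).
\end{equation}

Now replace $\al$ by $\epsilon\al$, $\epsilon>0$. The space $H^n(\cE_G,\om_\al)$ is
unchanged. Both $\vartheta_\al$ and $h(\al)$ are multiplied by integer powers of
$\epsilon$, and $\Xi_\al$ is multiplied by $\epsilon^k$ on flags of length $k$. By (\ref{P})
and (\ref{tau}),
$$
\det P^G(\epsilon\al)=C''\epsilon^{k_3}\,e^{\epsilon S(\al)}B(\epsilon\al)
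$$
whenever no gamma factor is at a pole, with $C''$ and $k_3$ independent of $\epsilon$. As
$\epsilon\to+0$, both $\det P^G(\epsilon\al)$ and $B(\epsilon\al)$ tend to $1$. Hence
$k_3=0$ and $C''=1$. \qed

\subsection{Proof of Theorem \ref{prodcrit}}

\begin{lemma}\label{asym}
Let $a_i=t\to+\infty$, the other $a_j$ being fixed. Then
$|f_i(x_\Delta)|\sim c(f_i,\Delta)\,t^\kappa$.
\end{lemma}

\pf Write $c=c(f_i,\Delta)$. Every $x\in\overline\Delta$ is a point of a fixed compact set
plus a vector $w\in R$. Since $R$ is polyhedral, $w=w_0+O(\sqrt{q(w)})$ with $w_0\in R_0$.
In particular $c$ is finite. We have
$$
f_0(x)=q(w)+\ell(w_0)+O\bigl(1+\sqrt{q(w)}\bigr).
$$
So $f_0(x)\le y$ implies that both $q(w)$ and $\ell(w_0)$ are at most $y+O(\sqrt y)$. This
gives the upper bound in
$$
\max\{|f_i(x)|:\ x\in\overline\Delta,\ f_0(x)\le y\}\sim c\,(y/\kappa)^\kappa,
\qquad y\to+\infty,
$$
where the right side means $c$ if $\kappa=0$. The lower bound is clear for $\kappa=0$, and
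otherwise is obtained along rays. It follows that
$$
\max\nolimits_{\overline\Delta}\,(t\log|f_i|-f_0)=t\,(\kappa\log t+\log c-\kappa)+o(t).
$$

The function $m(t)=\max_\Delta\Psi_a$ has the same asymptotics. Indeed, for every
$\delta>0$ the other logarithmic terms are at most $\delta f_0+C_\delta$ on $\Delta$, which
gives the upper bound. For the lower bound, replace a maximum point $x$ by
$(1-\delta)x+\delta o_\Delta$, where these terms are at least $-C_\delta$.

Finally, $m$ is convex and $m'(t)=\log|f_i(x_\Delta)|$. Comparing $m'(t)$ with the difference
quotients between $t$ and $(1\pm\delta)t$ gives $m'(t)=\kappa\log t+\log c+o(1)$. \qed

Apply Lemma~\ref{almost} to the trivial group and to arbitrary positive real scalar weights.
Neither $\det P$ nor $B$ involves $a$. Hence $S(1,i)$ is the same for all families $a$ of
positive even integers. Let $a_i=t\to\infty$. For $i\in I(v)$ we have
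$\log a(v)=\log t+o(1)$. By Lemma~\ref{asym},
$$
S(1,i)=\sum_\Delta\log\frac{c(f_i,\Delta)}{|f_i(o_\Delta)|}+k\log t+o(1)
$$
with a constant $k$. The left side is constant, so $k=0$ and the remainder vanishes. \qed

\subsection{Proof of Theorem \ref{main}}

Take all $a_i=2r$. We claim that
\begin{equation}\label{last}
S(g,i)=\sum_{g\Delta=\Delta}\log\frac{c(f_i,\Delta^g)}{|f_i(o_\Delta)|}.
\end{equation}
Call a $g$-invariant $v$ {\it regular} if no $f_j$, $j\notin I(v)$, vanishes identically on
$T_v^g$, and no $f_j^0$, $j\in I(v)$, vanishes identically on $N_v^g$. If $v$ is not
regular, then $\vol(v,g,1)=0$. If $v$ is regular, represent a general point of $T_v^g$ in
$V^g$ and a general vector of $N_v^g$ in $\vec V^g$. Moving the point along the vector
produces a fixed point outside all hyperplanes. So, if $V^g$ lies in a hyperplane of $A$,
both sides of (\ref{last}) vanish.

Otherwise $v\mapsto v^g$ is a bijection from the regular $v$ to the proper edges and the
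directions of the arrangement in $V^g$. Its inverse assigns the smallest edge, respectively
direction, of $A$ containing the given one. The bijection preserves $I(v)$ and replaces
$T_v$, $N_v$ by $T_v^g$, $N_v^g$. By Theorem~\ref{prop}$(ii)$, $\vol(v,g,1)=\vol(v^g)$. If
$g\Delta=\Delta$, then $x_\Delta$ is fixed by $g$, being the unique maximum point, and so it
is the maximum point on $\Delta^g$.

Thus (\ref{last}) is Theorem~\ref{prodcrit} for the arrangement in $V^g$, in which coinciding
hyperplanes are merged and their numbers $a_j$ are added. If $f_i$ is constant on $V^g$, then
$i\notin I(v)$ for all regular $v$, and (\ref{last}) is immediate.

By (\ref{last}), $e^{S(\al)}=c(\al)$. For any positive $\al$, Lemma~\ref{almost} applies to
$\al+\lambda a$ with all small $\lambda\ne0$. Let $\lambda\to0$. Since $P$ is continuous in
$\lambda$, we obtain (\ref{mainf}). \qed

\section{Blocks of Selberg type integrals}\label{selb}

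Let $z_1<\dots<z_p$ be real numbers. In $\R^n$ consider the hyperplanes $t_j=z_s$ with weight
$\al_s$ and the hyperplanes $t_i=t_j$ with weight $2\gamma$. The numbers $\al_s$ and $\gamma$
have positive real parts. We use the standard normalization, with the integrand
$$
e^{-f_0}\prod_{j,s}|t_j-z_s|^{\al_s}\prod_{i<j}|t_i-t_j|^{2\gamma},
$$
in the following three cases:
$$
\begin{array}{lll}
f_0=0,&p'=p-1,&\delta=1;\\[2pt]
f_0=\sum t_j,&p'=p,&\delta=0;\\[2pt]
f_0=\frac12\sum t_j^2,&p'=p+1,&\delta=0.
\end{array}
$$
Here $p'$ is the number of admissible intervals for $n=1$, and we assume $p'\ge1$. The
symmetric group $G=S_n$ permutes the coordinates.

Let $\rho$ be a representation of $S_n$. For $1\le m\le k\le n$, let $\mu_{k,m}$ be the
multiplicity of $e^{2\pi im/k}$ as an eigenvalue of a $k$-cycle on $\rho$. Put
$$
\Gamma_k^\rho(x)=\prod_{m=1}^k
\Bigl(k^x\,\frac{\Gamma(x+m/k)}{\Gamma(m/k)}\Bigr)^{\mu_{k,m}} .
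$$
Let $c$ be the product of the critical values of all the functions $t_j-z_s$ and $t_i-t_j$,
raised to their weights, over the admissible domains in $\{t_1<\dots<t_n\}$.

\begin{theorem}\label{selbth}
$$
\det P_\rho=c^{\dim\rho}\prod_{k=1}^n\left[
\frac{\Gamma_k^\rho\bigl((k+1)\gamma\bigr)^{n-k}\
\prod_{s=1}^p\Gamma_k^\rho\bigl(\al_s+(k-1)\gamma\bigr)}
{\Gamma_k^\rho\bigl((k-1)\gamma\bigr)^{n-k+p'}\
\Gamma_k^\rho\bigl(\sum_s\al_s+(2n-k-1)\gamma\bigr)^{\delta}}
\right]^{\binom{n-k+p'-1}{p'-1}} .
$$
\end{theorem}

For the trivial representation $\Gamma_k^\rho(x)=k^x\Gamma(x+1)$. The first two cases are then
the blocks considered in [V2] and [MTV, Section~8]. If in addition $p'=1$, the three cases are
the Selberg integral, its Laguerre form, and the Mehta integral. The example of the
Introduction is the second case with $n=2$ and $p=1$, where $c=2^{-\al}$.

\section{Proof of Theorem \ref{selbth}}\label{pfselb}

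The group permutes the domains freely, so $c_\rho=c^{\dim\rho}$. Next,
\begin{equation}\label{logB}
\log B_\rho=\frac1{n!}\sum_g\tr(g^{-1}|\rho)\sum_{gv=v}\sum_\zeta
\sigma_v\vol(v,g,\zeta)\,\Lambda_\zeta(\al(v)).
\end{equation}
We list the nonzero volumes. Write $(x)_j=x(x+1)\cdots(x+j-1)$ and
$b_k=(p')_{n-k}/(n-k)!$. The number $b_k$ is the binomial coefficient in the theorem.

An edge $F$ divides the indices into clusters of equal coordinates. Some clusters are attached
to points $z_s$, and the others are free. If $l(F,g)\ne0$, then $g$ fixes a point of $F$ lying
on no smaller edge. So $g$ preserves each cluster, and $l(F,g)=(p')_{\dim F}$. The space $N_F$
is the direct sum of the contributions of the attached clusters and of the free clusters with
at least two elements. If there are two or more summands, then $\C^*$ acts freely on
$\PP(F,g,\zeta)$, and the width is zero. So we may assume that there is just one.

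{\it An attached cluster of size $k$.} Its weight is $k(\al_s+(k-1)\gamma)$. Let $\zeta$ have
order $d$. An eigenvector with distinct nonzero coordinates exists if and only if $g$ consists
of $j=k/d$ cycles of length $d$ on the cluster. The arrangement in the eigenspace is $y_i=0$,
$y_i^d=y_{i'}^d$. Its projective complement has Euler characteristic $(-d)^{j-1}(j-1)!$ [OT].
Since $\dim N_F^g=j$, the width is $d^{j-1}(j-1)!$. There are $k!/(d^jj!)$ such permutations,
so their widths add up to $(k-1)!$. Summing over the $\binom nk$ clusters, we get the
contribution
$$
\frac{b_k}k\sum_{\zeta^k=1}\tr(g_\zeta^{-1}|\rho)\,\Lambda_\zeta(kx)=b_k\log\Gamma_k^\rho(x),
\qquad x=\al_s+(k-1)\gamma,
$$
to (\ref{logB}). Here $g_\zeta$ is the $h$-th power of a $k$-cycle when $\zeta=e^{2\pi ih/k}$,
and the equality follows from (\ref{gauss}).

{\it A free cluster of size $k'$.} Its weight is $k'(k'-1)\gamma$. Let $\zeta\ne1$. An
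eigenvector with distinct coordinates has at most one zero coordinate. So $g$ consists of $j$
cycles of length $d$ and at most one fixed point on the cluster. Put $k=jd$. The arrangement in
the eigenspace is the same as before.
\begin{itemize}
\item If $k'=k$, then $\dim N_F^g=j-1$ and the length is $(p')_{n-k+1}$. The coefficient $b_k/k$
is replaced by $-(n-k+p')\,b_k/k$.
\item If $k'=k+1$, then $\dim N_F^g=j$, the length is $(p')_{n-k}$, and there are $n-k$ choices
of the fixed point. The coefficient is $(n-k)\,b_k/k$.
\end{itemize}
For $\zeta=1$ we must have $g=1$. The width is $(k'-2)!$, and the coefficient is
$$
\frac{(p')_{n-k'+1}}{(n-k')!}\Bigl(\frac1{k'-1}-\frac1{k'}\Bigr).
$$
This is the sum of the first expression above at $k=k'$ and the second at $k=k'-1$. Hence the
free clusters give the factors with the arguments $(k-1)\gamma$ and $(k+1)\gamma$.

{\it Directions.} In the third case $K=0$, and there are none. In the second case, let $L$ be a
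direction, and let $w$ be the sum of the basis vectors whose coordinates do not vanish
identically on $L$. The domains of $V/L$ are invariant under translations along $w$, and $f_0$
is linear and nonconstant along $w$. So none of them is admissible.

In the first case a direction is spanned by the indicator vectors of disjoint clusters. If one
of them has two or more elements, the arrangement in $V/L$ has a central factor and no bounded
domain. So we may assume that $L$ is a coordinate subspace, of dimension $k$ say. Its lengths
and widths are those of an attached cluster of size $k$. Its sign is $-1$, and its weight is
$k(\sum_s\al_s+(2n-k-1)\gamma)$. This gives the remaining factor. \qed

\end{document}
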